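\documentclass[1p,number]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dinf}{d_{\infty}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\begin{frontmatter}

\title{Subtree Distances, Tight Spans and Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bryant, Huber, Moulton and Spillner: a distance on an arbitrary set can be represented by subtrees of a real tree if and only if it satisfies Hirai's extended four-point condition, if and only if its tight span is a complete real tree, in which case the tight span provides the representation. The proof reads Hirai's inequality as the absence of a \emph{square}, four balls that meet in the pattern of a chordless cycle. In this form the condition passes directly from a distance to its tight span. We use neither hyperconvexity nor the earlier theorems of Dress for metrics and of Hirai for finite sets.
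\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Whether a metric space $(X,d)$ embeds in a tree can be decided four points at a time. The criterion \cite{Dress84,Pereira69} is that all $w,x,y,z\in X$ obey the \emph{four-point condition}
\begin{equation}\label{eq:4pt}
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}.
\end{equation}

If the elements of $X$ stand for subtrees rather than points, then the triangle inequality is lost. What remains is a \emph{distance space}: a non-empty set $X$ with a symmetric map $d:X\times X\to\R_{\ge0}$ such that $d(x,x)=0$ for all $x$. For finite $X$, Hirai~\cite{Hirai06} showed that the distances arising from subtrees are those for which all $w,x,y,z\in X$ obey the \emph{extended four-point condition}
\begin{equation}\label{eq:ext}
d(x,y)+d(z,w)\le\max\left\{
\begin{array}{l}
d(x,y),\quad d(z,w),\\[2pt]
d(x,z)+d(y,w),\quad d(x,w)+d(y,z),\\[3pt]
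\frac{d(x,y)+d(y,z)+d(z,x)}{2},\quad \frac{d(x,y)+d(y,w)+d(w,x)}{2},\\[4pt]
\frac{d(x,z)+d(z,w)+d(w,x)}{2},\quad \frac{d(y,z)+d(z,w)+d(w,y)}{2}
\end{array}\right\}.
\end{equation}
Maehara and Ando~\cite{MaeharaAndo22} later showed how to reconstruct the subtrees in quadratic time.

Hirai worked with the \emph{tight span}, a construction due to Isbell~\cite{Isbell64} and Dress~\cite{Dress84} in the metric case. Write $\preceq$ for the pointwise order on $\R^X$ and put
\[
P_d:=\{f\in\R^X: f(x)+f(y)\ge d(x,y)\text{ for all }x,y\in X\}.
\]
The tight span $T_d$ is the set of $\preceq$-minimal elements of $P_d$. Distances between functions are measured by $\dinf(f,g):=\sup_{x\in X}|f(x)-g(x)|$, and the candidate subtree for $x\in X$ is
\[
\kappa(x):=\{f\in T_d: f(x)=0\}.
\]

Bryant, Huber, Moulton and Spillner \cite[Thm.~3.3]{BHMS} removed the assumption that $X$ is finite. They proved that \eqref{eq:ext} is equivalent to each of three statements: $d$ is represented by subtrees of a complete real tree; $T_d$ is a complete real tree; the sets $\kappa(x)\subseteq T_d$ form such a representation. One obstacle is that, for infinite $X$, the set $T_d$ may be empty or contain functions at infinite distance. Their proof studies the metrics that dominate $d$, and deduces that $T_d$ and $\kappa(x)$ are hyperconvex from a theorem of Descombes and Pav\'on~\cite{DescombesPavon17}. Three separate case analyses of \eqref{eq:ext} then show that $T_d$ is non-empty, that $\dinf$ is finite on it, and that it satisfies~\eqref{eq:4pt}. Finally, the theorems of Dress and Hirai are invoked to close the cycle of implications. We know of no other proof for arbitrary~$X$.

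In this paper we prove the full equivalence (Theorem~\ref{thm:main}) using only Zorn's lemma and elementary facts about metric spaces. The idea is to trade \eqref{eq:ext}, once and for all, for the following property: \emph{if two balls do not meet, then any two balls that meet both of them meet each other.} Here balls are said to meet when the distance between their centers is at most the sum of their radii. Each later use of the hypothesis then consists of naming four balls.

This property has familiar relatives. Intersection graphs of subtrees of a tree are chordal \cite{Buneman74,Gavril74}, and Kuroda and Tsujie~\cite{KurodaTsujie} characterized real trees among geodesic spaces by the chordality of their unit ball graphs. We let the radii vary, forbid only cycles of length four, and do not assume the triangle inequality. The plan of passing a four-point property to the tight span is that of \cite[(4.1)]{Dress84} and~\cite{BHMS}.

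The argument is divided into three sections.

\medskip
\noindent\emph{Section~\ref{sec:span}} concerns arbitrary distances. Whenever $T_d$ is a metric space, it and the sets $\kappa(x)$ are complete and geodesic, and these sets realize $d$. Averaging two functions takes the place of hyperconvexity.

\medskip
\noindent\emph{Section~\ref{sec:squares}} introduces squares, shows that \eqref{eq:ext} says exactly that there are none, and relates them to real trees.

\medskip
\noindent\emph{Section~\ref{sec:char}} shows that the tight span of a square-free distance is a square-free metric space, and derives the theorem.

\section{Geometry of the distance tight span}
\label{sec:span}

\subsection{Background}

Metric spaces are non-empty, and distinct points in them have positive, finite distance. A \emph{geodesic} from $a$ to $b$ is an isometric image of a compact real interval with ends $a$ and $b$. A metric space is \emph{geodesic} if it contains a geodesic between any two of its points.

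The following facts are standard for metrics (see \cite{Dress84} and \cite[Sec.~3]{Lang13}), and their proofs do not involve the triangle inequality (cf.\ \cite[Thm.~2.4]{BHMS}). Taking $x=y$ in the definition of $P_d$ shows that its elements are non-negative.

\begin{lem}\label{lem:basic}
Let $(X,d)$ be a distance space.
\begin{enumerate}[(i)]
\item If $p\in P_d$, then some $f\in T_d$ satisfies $f\preceq p$.
\item If $f\in T_d$ and $x\in X$, then $f(x)=\sup_{y}\,(d(x,y)-f(y))$.
\item If $f\in T_d$, $p\in P_d$ and $p\preceq f+r$ for a constant $r$, then $\dinf(f,p)\le r$.
\item If $f,g\in T_d$, then $\dinf(f,g)=\sup_{x,y}\,(d(x,y)-f(x)-g(y))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The pointwise infimum of a non-empty chain in $P_d$ lies in $P_d$, so Zorn's lemma applies.

(ii) The supremum $s$ satisfies $-f(x)\le s\le f(x)$. Replacing the value $f(x)$ by $(f(x)+s)/2\ge\max\{0,s\}$ therefore gives an element of $P_d$ below $f$. By minimality, $s=f(x)$.

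(iii) By (ii), $f(x)\le\sup_y\,(d(x,y)-p(y))+r\le p(x)+r$ for all $x$.

(iv) By (ii), the right-hand side is $\sup_x\,(g(x)-f(x))$. This is at most $\dinf(f,g)$, and by (iii) it is at least $\dinf(f,g)$.
\end{proof}

\subsection{Distance tight spans are geodesic}

The conclusions of the next proposition were obtained in \cite[Sec.~2]{BHMS}, and formula~\eqref{eq:kappa} is due to Hirai~\cite{Hirai06} for finite $X$. We prove each of them by writing down an element of $P_d$ and applying parts (i) and (iii) of Lemma~\ref{lem:basic}.

\begin{prop}\label{prop:span}
Suppose that $(T_d,\dinf)$ is a metric space. Then $T_d$ and all the sets $\kappa(x)$ are non-empty, complete and geodesic, and for all $x,y\in X$,
\begin{equation}\label{eq:kappa}
d(x,y)=\min\{\dinf(g,h): g\in\kappa(x),\ h\in\kappa(y)\}.
\end{equation}
\end{prop}

\begin{proof}
A Cauchy sequence $(f_n)$ in $T_d$ converges uniformly to some $p\in P_d$. Take $f\in T_d$ below $p$. Then $f\preceq f_n+\dinf(f_n,p)$, so $\dinf(f_n,f)\le\dinf(f_n,p)\to0$. Hence $T_d$ is complete, as is each closed subset $\kappa(x)$.

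Given $f,g\in T_d$, take $h\in T_d$ below $(f+g)/2\in P_d$. With $r=\dinf(f,g)/2$ we have $h\preceq f+r$ and $h\preceq g+r$. So $h$ is within distance $r$ of both $f$ and $g$, that is, it is a midpoint. If $f,g\in\kappa(x)$, then also $h\in\kappa(x)$. A complete metric space with midpoints is geodesic: repeated bisection defines an isometric map on the dyadic points of an interval, and this map extends by completeness.

Given $f\in T_d$ and $x\in X$, put $p(x)=0$ and $p(u)=\max\{f(u),d(x,u)\}$ for $u\ne x$. Then $p\in P_d$ and $p\preceq f+f(x)$. Choosing $f^x\in T_d$ below $p$, we obtain
\[
f^x\in\kappa(x),\qquad \dinf(f,f^x)\le f(x),\qquad f^x(u)\le\max\{f(u),d(x,u)\}\quad(u\in X).
\]
In particular, no set $\kappa(x)$ is empty. Now start with $f\in\kappa(y)$, and put $g=f^x\in\kappa(x)$ and $h=g^y\in\kappa(y)$. Then $\dinf(g,h)\le g(y)\le d(x,y)$. Conversely, all $g\in\kappa(x)$ and $h\in\kappa(y)$ satisfy
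\[
d(x,y)\le g(x)+g(y)=g(y)-h(y)\le\dinf(g,h).\qedhere
\]
\end{proof}

\section{Squares in distance spaces}
\label{sec:squares}

\subsection{What does the extended four-point condition forbid?}

By a \emph{ball} in a distance space $(X,d)$ we mean a pair $(x,r)$ with center $x\in X$ and radius $r\ge0$. Balls $(x,r)$ and $(y,s)$ \emph{meet} if $d(x,y)\le r+s$; no common point in $X$ is required. A \emph{square} is a cyclic sequence of four balls $(x_i,r_i)$ in which consecutive balls meet and opposite balls do not:
\[
d(x_i,x_{i+1})\le r_i+r_{i+1},\qquad d(x_i,x_{i+2})>r_i+r_{i+2}\qquad(i=1,\dots,4),
\]
with indices read modulo $4$. A space with no square is \emph{square-free}.

\begin{lem}\label{lem:square}
A distance space satisfies \eqref{eq:ext} if and only if it is square-free.
\end{lem}

\begin{proof}
Let $(x_1,x_2,x_3,x_4)=(x,z,y,w)$, and write $d_{ij}=d(x_i,x_j)$ and $S=d_{13}+d_{24}$. Then \eqref{eq:ext} fails for these points exactly when $S$ is strictly larger than
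\begin{enumerate}[(a)]
\item both $d_{13}$ and $d_{24}$,
\item both $d_{12}+d_{34}$ and $d_{23}+d_{41}$, and
\item every half-perimeter $(d_{ij}+d_{jk}+d_{ki})/2$ with $i<j<k$.
\end{enumerate}

Suppose that the balls $(x_i,r_i)$ form a square. Put $R=r_1+r_2+r_3+r_4$, $\alpha=d_{13}-r_1-r_3>0$ and $\beta=d_{24}-r_2-r_4>0$. Every quantity listed in (a)--(c) is at most $R+\max\{\alpha,\beta\}$, whereas $S=R+\alpha+\beta$. So \eqref{eq:ext} fails.

Conversely, assume (a)--(c). Let $Q$ be the set of all $r\in\R^4$ such that
\[
r_i+r_{i+1}>d_{i,i+1},\qquad r_i+r_{i+2}=d_{i,i+2}\qquad(i=1,\dots,4).
\]
It suffices to find a vector in $Q$ with positive coordinates, since decreasing these slightly gives the radii of a square. On the plane defined by the equations, use the coordinates $u=r_1+r_2$ and $v=r_4+r_1$. Then $Q$ is the rectangle
\[
d_{12}<u<S-d_{34},\qquad d_{41}<v<S-d_{23},
\]
which is non-empty by (b). As $2r_1=u+v-d_{24}$, condition (c) gives
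\[
\sup_{r\in Q}2r_1=2S-(d_{23}+d_{34}+d_{24})>0.
\]
By cyclic symmetry, none of the four relatively closed sets $F_i=\{r\in Q:r_i\le0\}$ is all of $Q$. These sets are pairwise disjoint, because any two coordinates of a vector in $Q$ have positive sum; for opposite coordinates this follows from~(a). Since $Q$ is connected, the sets $F_i$ cannot cover it.
\end{proof}

The positive vectors in $Q$ form a two-dimensional cell in the tight span of the four points. Thus Lemma~\ref{lem:square} is a geometric version, for four points, of Hirai's observation that \eqref{eq:ext} rules out such cells~\cite{Hirai06}.

\begin{example}
Take four points with $d_{13}=d_{24}=3$ and $d_{i,i+1}=1$. The balls of radius $1$ form a square. Here $Q$ is given by $1<u,v<5$, and the sets $F_i$ are triangles at its four corners. Removing them leaves the interior of the octagonal tight span in \cite[Ex.~2.5(b)]{BHMS}.
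\qed\end{example}

\subsection{Squares and real trees}

A \emph{real tree} is a geodesic metric space $(Z,\rho)$ in which, for all $a,b\in Z$, every continuous path from $a$ to $b$ covers every geodesic from $a$ to $b$. In particular this geodesic is unique, and we denote it by $[a,b]$. Since every path contains an arc with the same ends, this is the usual requirement that $[a,b]$ be the only arc from $a$ to $b$. See \cite[Thm.~2.1]{Janson23} for the standard equivalent definitions, including the one adopted in \cite{BHMS,Dress84}.

A \emph{subtree representation} of $(X,d)$ consists of a complete real tree $(Z,\rho)$ and non-empty, complete, geodesic subsets $Z_x\subseteq Z$, $x\in X$, such that
\[
d(x,y)=\inf\{\rho(a,b):a\in Z_x,\ b\in Z_y\}\qquad(x,y\in X).
\]
Our first lemma is the familiar reason why subtrees cannot form a chordless cycle \cite{Buneman74,Gavril74}.

\begin{lem}\label{lem:necessary}
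A distance space with a subtree representation is square-free.
\end{lem}

\begin{proof}
Suppose that the balls $(x_i,r_i)$ form a square. After increasing the radii slightly, we may assume that they are positive and that all the defining inequalities are strict. The sets $U_i=\{z\in Z:\rho(z,Z_{x_i})<r_i\}$ are open and path-connected. Since $Z$ is geodesic, $U_i$ intersects $U_j$ exactly when $d(x_i,x_j)<r_i+r_j$. So consecutive sets intersect and opposite sets are disjoint.

Choose $a\in U_1\cap U_2$ and $b\in U_2\cap U_3$. Each of $U_2$ and $U_1\cup U_4\cup U_3$ contains a path from $a$ to $b$, and hence contains $[a,b]$. As $U_2\cap U_4=\emptyset$, the connected set $[a,b]$ is covered by the disjoint open sets $U_1\ni a$ and $U_3\ni b$, a contradiction.
\end{proof}

In the other direction, we adapt the usual description of the branches at a point by means of Gromov products.

\begin{lem}\label{lem:tree}
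A square-free geodesic metric space $(Z,\rho)$ is a real tree.
\end{lem}

\begin{proof}
Let $m\ne a,b$ lie on a geodesic from $a$ to $b$. We must show that every path from $a$ to $b$ passes through $m$. Write $|u|=\rho(u,m)$, and for $u,v\in Z\setminus\{m\}$ put
\[
u\sim v\quad\Longleftrightarrow\quad\rho(u,v)<|u|+|v|.
\]
This relation is reflexive and symmetric. It is also transitive: if $u\sim v\sim w$ but $\rho(u,w)=|u|+|w|$, then for small $\epsilon>0$ the balls
\[
(m,\epsilon),\quad(u,|u|-\epsilon),\quad(v,|v|-2\epsilon),\quad(w,|w|-\epsilon)
\]
form a square. The equivalence classes partition $Z\setminus\{m\}$ into open sets, and $a\not\sim b$. Hence no path in $Z\setminus\{m\}$ joins $a$ to $b$.
\end{proof}

\section{Characterizing subtree distances}
\label{sec:char}

It remains to pass from $X$ to $T_d$. A single function $p$ shows both that $T_d$ is non-empty and that its distances are finite. The sublevel sets of this function appear in the proof of \cite[Lem.~3.1]{BHMS}; the point here is that $p$ itself belongs to $P_d$.

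\begin{lem}\label{lem:transfer}
If $(X,d)$ is square-free, then $(T_d,\dinf)$ is a square-free metric space.
\end{lem}

\begin{proof}
If $d$ is identically zero, then $T_d=\{0\}$ and the claim is clear. Otherwise fix $a,b\in X$ with $d(a,b)>0$, and put
\[
p(x):=\max\{d(a,x),d(b,x)\}\qquad(x\in X).
\]
If $d(x,y)>p(x)+p(y)$ for some $x,y$, then $(a,0),(x,p(x)),(b,0),(y,p(y))$ is a square. Hence $p\in P_d$, and $T_d\ne\emptyset$ by Lemma~\ref{lem:basic}(i). Every $f\in T_d$ satisfies $p\preceq f+\max\{f(a),f(b)\}$, so $\dinf(f,p)<\infty$ by Lemma~\ref{lem:basic}(iii). Thus $\dinf$ is finite on $T_d$, and is a metric.

Suppose that the balls $(f_i,r_i)$ form a square in $T_d$. By Lemma~\ref{lem:basic}(iv), applied to the two opposite pairs, there are $x_1,\dots,x_4\in X$ with
\[
d(x_i,x_{i+2})-f_i(x_i)-f_{i+2}(x_{i+2})>r_i+r_{i+2}\qquad(i=1,2).
\]
The same formula gives, for every $i$,
\[
d(x_i,x_{i+1})-f_i(x_i)-f_{i+1}(x_{i+1})\le\dinf(f_i,f_{i+1})\le r_i+r_{i+1}.
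\]
So the balls $(x_i,\,r_i+f_i(x_i))$ form a square in $X$, a contradiction.
\end{proof}

We can now assemble the theorem. The equivalence of (i)--(iv) is \cite[Thm.~3.3]{BHMS}.

\begin{thm}\label{thm:main}
For every distance space $(X,d)$, finite or infinite, the following statements are equivalent:
\begin{enumerate}[(i)]
\item the extended four-point condition \eqref{eq:ext} holds;
\item $(X,d)$ admits a subtree representation;
\item the tight span $(T_d,\dinf)$ is a complete real tree;
\item the tight span and its subsets $\kappa(x)$, $x\in X$, form a subtree representation of $(X,d)$;
\item $(X,d)$ is square-free.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)\Leftrightarrow(v)$: This is Lemma~\ref{lem:square}.

$(v)\Rightarrow(iii)$: By Lemma~\ref{lem:transfer}, $(T_d,\dinf)$ is a square-free metric space. It is complete and geodesic by Proposition~\ref{prop:span}, and hence a real tree by Lemma~\ref{lem:tree}.

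$(iii)\Rightarrow(iv)$: A real tree is a metric space, so Proposition~\ref{prop:span} applies and gives all the required properties of the sets $\kappa(x)$.

$(iv)\Rightarrow(ii)$: Immediate.

$(ii)\Rightarrow(v)$: This is Lemma~\ref{lem:necessary}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BHMS}
{\sc Bryant, D., Huber, K.~T., Moulton, V., and Spillner, A.}
\newblock Subtree distances, tight spans and diversities.
\newblock arXiv:2501.13202 (2025).

\bibitem{Buneman74}
{\sc Buneman, P.}
\newblock A characterisation of rigid circuit graphs.
\newblock {\em Discrete Mathematics 9\/} (1974), 205--212.

\bibitem{DescombesPavon17}
{\sc Descombes, D., and Pav\'on, M.}
\newblock Injective subsets of $\ell_\infty(I)$.
\newblock {\em Advances in Mathematics 317\/} (2017), 91--107.

\bibitem{Dress84}
{\sc Dress, A. W.~M.}
\newblock Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups: a note on combinatorial properties of metric spaces.
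\newblock {\em Advances in Mathematics 53\/} (1984), 321--402.

\bibitem{Gavril74}
{\sc Gavril, F.}
\newblock The intersection graphs of subtrees in trees are exactly the chordal graphs.
\newblock {\em Journal of Combinatorial Theory, Series B 16\/} (1974), 47--56.

\bibitem{Hirai06}
{\sc Hirai, H.}
\newblock Characterization of the distance between subtrees of a tree by the associated tight span.
\newblock {\em Annals of Combinatorics 10\/} (2006), 111--128.

\bibitem{Isbell64}
{\sc Isbell, J.~R.}
\newblock Six theorems about injective metric spaces.
\newblock {\em Commentarii Mathematici Helvetici 39\/} (1964), 65--76.

\bibitem{Janson23}
{\sc Janson, S.}
\newblock Real trees.
\newblock arXiv:2303.07920 (2023).

\bibitem{KurodaTsujie}
{\sc Kuroda, M., and Tsujie, S.}
\newblock Unit ball graphs on geodesic spaces.
\newblock arXiv:1809.08608 (2018).

\bibitem{Lang13}
{\sc Lang, U.}
\newblock Injective hulls of certain discrete metric spaces and groups.
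\newblock {\em Journal of Topology and Analysis 5\/} (2013), 297--331.

\bibitem{MaeharaAndo22}
{\sc Maehara, T., and Ando, K.}
\newblock Optimal algorithm for finding representation of subtree distance.
\newblock {\em IEICE Transactions on Fundamentals E105-A\/} (2022), 1203--1210.

\bibitem{Pereira69}
{\sc Sim\~oes Pereira, J. M.~S.}
\newblock A note on the tree realizability of a distance matrix.
\newblock {\em Journal of Combinatorial Theory 6\/} (1969), 303--310.

\end{thebibliography}

\end{document}
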